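\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\title{Quantization of Forms on Symplectic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{Rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\begin{document}
\maketitle

\begin{abstract}
We prove that complex differential forms on a closed symplectic manifold can be
quantized as a differential graded algebra, provided that the symplectic class
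is rational and the complexified tangent bundle is symplectically trivial. The
exterior differential is left undeformed. In dimension four, for rational
classes, we obtain a complete answer: forms can be quantized if and only if the
signature is zero. In all dimensions we give a topological criterion for the
existence of a Moyal product of forms. The proofs combine an $h$-principle for
maps into holomorphic symplectic manifolds with a quadratic Poisson bracket on
pairs of coprime polynomials.
\end{abstract}

\tableofcontents

\subsection*{Introduction}

Functions on a symplectic manifold $P$ can always be quantized.
Voronov~\cite{V} asked when the same is true for differential forms. For
$P=T^*M$ he obtained a deformed product of forms from a symbol calculus. He
observed that the exterior differential is not a derivation of it, and left
open whether this can be repaired by changing either $d$ or the product.

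Later work revealed a serious obstruction. Chu and Ho~\cite{CH}, Beggs and
Majid~\cite{BM} and Hawkins~\cite{Haw} studied real Poisson brackets of forms
compatible with $d$. On a symplectic manifold such a bracket amounts to an
affine structure in which the Poisson tensor is quadratic. This excludes all
closed simply connected manifolds and, by Benz\'ecri's theorem~\cite{Ben}, all
closed surfaces except the torus. (Given such a bracket, a product was
constructed to second order in~\cite{MZ}.)

However, quantized algebras are complex, and the problem as posed in~\cite{V}
does not require the bracket of forms to be real. We keep the usual real
bracket of functions and let its extension to forms be complex. Then existence
can be proved under purely topological hypotheses.

\begin{main}\label{A}
Let $(P,\omega)$ be a closed symplectic manifold with $[\omega]\in H^2(P;\Q)$.
Suppose that $TP\otimes\C$ is trivial as a complex symplectic vector bundle.
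Then $\Omega(P)$ has a deformation quantization which preserves the degree of
forms and has the undeformed $d$ as a derivation.
\end{main}

In the other direction, any quantization compatible with $d$ makes
$TP\otimes\C$ flat, even if it respects only parity and $d$ is allowed to
deform. In dimension four the two conditions meet.

\begin{main}\label{B}
Let $(P,\omega)$ be a closed symplectic four-manifold with rational $[\omega]$.
The differential algebra $\Omega(P)$ can be quantized if and only if the
signature of $P$ is zero.
\end{main}

For example, the answer is negative for $\C P^2$ and for K3 surfaces, and
positive for $\C P^2$ blown up at one point.

The same method gives quantizations for which the integral is a supertrace, as
it is in~\cite{V}. By a \emph{complex Moyal atlas} we mean a family of local
systems of complex functions $z^1,\dots,z^{2m}$, covering $P$, with
$\omega=\sum dz^j\wedge dz^{m+j}$ and with complex affine transition maps.

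\begin{main}\label{C}
A symplectic manifold $(P,\omega)$, closed or not, has a complex Moyal atlas if
and only if there are a flat complex symplectic bundle $V$ and a class
$c\in H^1(P;V)$ such that $TP\otimes\C\cong V$ as symplectic bundles and
$[\omega]=\frac12\langle c\wedge c\rangle$. In this case $\Omega(P)$ has a
quantization as in Theorem~\ref{A} for which
$\int_P\alpha*\beta=\int_P\alpha\wedge\beta$ on compactly supported forms.
\end{main}

The idea is to pull a quantization back from a holomorphic symplectic manifold
$(Z,\sigma)$ along a smooth map $f\colon P\to Z$ with $f^*\sigma=\omega$, where
$\dim_\C Z=\dim_\R P$. Gromov's theory provides such maps near the skeleton of
codimension one. The main work, in Section~\ref{sec:h}, is to fill the top
cells. We do this with polynomial symplectomorphisms of $\C^{2m}$. In
Section~\ref{sec:U} we find one target in each dimension that serves for all
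rational classes.

\begin{Rem}[on notation]
Manifolds are connected, $n=2m=\dim P$, and $\Omega(P)$ denotes smooth complex
forms. The standard holomorphic symplectic form on $\C^n$ is
$\sigma_0=d\lambda$, where $\lambda=\sum z^j\,dz^{m+j}$. Its restriction to
$\R^n$ is $\omega_0$, and the restriction of $\lambda$ is again denoted by
$\lambda$. Hamiltonian fields, real or complex, are defined by
$\iota_{X_H}\omega=dH$. The form $dx\wedge dy$ corresponds to $\{x,y\}=1$.
\end{Rem}

\section{Brackets of forms and their quantization}

\subsection{A necessary condition}

\begin{de}\label{def}
A \emph{quantization of the differential algebra} $\Omega(P)$ consists of an
even associative product $\alpha*\beta=\alpha\wedge\beta+O(\hbar)$ on
$\Omega(P)[[\hbar]]$, given by bidifferential operators, and an odd derivation
$d_\hbar=d+O(\hbar)$ of this product. Write the supercommutator as
\begin{equation}\label{comm}
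\alpha*\beta-(-1)^{\tilde\alpha\tilde\beta}\beta*\alpha
=-i\hbar\,\{\alpha,\beta\}+O(\hbar^2),
\end{equation}
where the tilde denotes parity. We require that, for functions $f$ and $g$, the
component of degree zero of $\{f,g\}$ be their Poisson bracket. The quantization
is \emph{graded} if $*$ preserves degrees and $d_\hbar=d$.
\end{de}

\begin{thm}\label{nec}
For any such quantization, $d$ is a derivation of the bracket, the bracket does
not lower degrees, and $TP\otimes\C$ has a flat connection. In particular, the
real Pontryagin classes of $P$ vanish.
\end{thm}

\begin{proof}
Associativity makes $\{\ ,\ \}$ an even Poisson bracket. Applying $d_\hbar$
to~\eqref{comm} and taking the coefficient of $\hbar$ shows that $d$ is a
derivation of it. In local coordinates $\{x^a,dx^b\}$ is odd, so its components
have degree at least one. Hence the components of
$\{dx^a,dx^b\}=d\{x^a,dx^b\}$ have degree at least two. By the Leibniz rule the
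bracket does not lower degrees.

Its degree-preserving part $\{\ ,\ \}_0$ is therefore a Poisson bracket, again
compatible with $d$. Since $\omega$ is nondegenerate, the operators
$\alpha\mapsto\{f,\alpha\}_0$ on $1$-forms are the covariant derivatives, along
the vector fields $\{f,\cdot\,\}_0$, of a connection on $T^*P\otimes\C$. The
Jacobi identity says that this connection is flat.
\end{proof}

\begin{rem}
The flat connection is the one found in~\cite{CH,BM,Haw}. For the product
of~\cite{V} the bracket of two $1$-forms can be a nonzero function. So no
deformation of $d$ is a derivation of that product.
\end{rem}

\subsection{Quadratic brackets}

Let $\pi$ be a Poisson tensor on $\R^n$ whose components are polynomials of
degree at most two, with $\Pf\pi\not\equiv0$. The open set
$U_\pi=\{\Pf\pi\ne0\}\subset\C^n$ carries the holomorphic symplectic form
inverse to $\pi$.

\begin{lm}\label{model}
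Holomorphic forms on $U_\pi$ have a graded quantization, given by
bidifferential operators with holomorphic coefficients.
\end{lm}

\begin{proof}
We use two known results. The first is~\cite[Theorems 2.3 and 2.4]{Haw}: on a
symplectic manifold, an affine structure in which the Poisson tensor has degree
at most two determines a degree-preserving Poisson bracket of forms, which
extends the bracket of functions and has $d$ as a derivation. This bracket is
built from $\pi$, its derivatives and its inverse. So on $U_\pi\cap\R^n$ we
obtain an even Poisson tensor in the variables $z^a$, $\xi^a=dz^a$, with
coefficients in $\R[z,1/\Pf\pi][\xi]$.

The second is Kontsevich's formula~\cite{K}, which quantizes any even Poisson
tensor on a superdomain (see~\cite{CF} for the signs). Each of its terms is
formed from the tensor and the two arguments by differentiating and contracting
indices. Hence every linear vector field, even or odd, which preserves the
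tensor is a derivation of the product. This applies to
$d=\xi^a\partial/\partial z^a$ and to the degree operator
$\xi^a\partial/\partial\xi^a$. All the resulting identities are identities
between rational functions, so they hold on $U_\pi$.
\end{proof}

By rescaling $\hbar$, we may also multiply the symplectic form by any nonzero
complex number. For constant $\pi$ one can simply take the Moyal product of the
coefficients of forms.

\subsection{Canonical maps}

\begin{de}
Let $(Z,\sigma)$ be a holomorphic symplectic manifold of complex dimension $n$.
A smooth map $f\colon P\to Z$ is \emph{canonical} if $f^*\sigma=\omega$.
\end{de}

A canonical map is a \emph{totally real immersion}: the complex linear extension
$TP\otimes\C\to TZ$ of $df$ is invertible. We denote this extension by $df$ too.

\begin{lm}\label{transfer}
A canonical map $f\colon P\to U_\pi$ gives a graded quantization of $\Omega(P)$.
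\end{lm}

\begin{proof}
The forms $df^a$ are a frame of $T^*P\otimes\C$. Since they are closed, the dual
complex vector fields $\partial_a$ commute. For holomorphic $h$ we have
$\partial_a(h\circ f)=(\partial h/\partial z^a)\circ f$. Thus the substitutions
\[
z^a\mapsto f^a,\qquad \xi^a\mapsto df^a,\qquad
\partial/\partial z^a\mapsto\partial_a
\]
turn holomorphic polydifferential operators into operators on $\Omega(P)$ and
respect composition. They take $d$ to $d$, and $\pi$ to the Poisson tensor of
$f^*\sigma=\omega$. Apply them to the product of Lemma~\ref{model}.
\end{proof}

\begin{ex}\label{sphere}
Let $\{x,y\}=xy-1$, so that $\sigma=d\log x\wedge d\log(1-xy)$. On $S^2$ take
cylindrical coordinates $t\in[0,2\pi]$ and $\phi$, and put
\[
x=a(t)e^{i\phi},\qquad y=a(t)e^{-i\phi},\qquad
a(t)=\sqrt{2\sin(t/2)}\;e^{i(t-\pi)/4}.
\]
These functions are smooth at the poles, and $1-xy=e^{it}$. So $\sigma$ pulls
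back to the area form $dt\wedge d\phi$, and forms on the symplectic sphere have
a graded quantization.
\end{ex}

\section{Existence of canonical maps}\label{sec:h}

We first work on open subsets of $\R^n$. Consider smooth pairs $u=(f,\varphi)$,
where $f$ has values in $\C^n$ and $\varphi$ in $\C$. The \emph{defect} of $u$
is the complex $1$-form
\begin{equation}
\nu(u)=f^*\lambda-\lambda-d\varphi .
\end{equation}
We call $u$ a \emph{solution} if $\nu(u)=0$; then $f$ is canonical. The
\emph{standard solution} is the inclusion $\R^n\subset\C^n$ with $\varphi=0$.
Closeness refers to the $C^\infty$ topology on compact sets, unless stated
otherwise.

For a solution $u$ and a complex function $H$, put
\begin{equation}\label{L}
L_uH=\bigl(df(X_H),\ H+\lambda(df(X_H))\bigr).
\end{equation}
By Cartan's formula, the pairs $L_uH$ are exactly the solutions of the equation
$\nu=0$ linearized at $u$.

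\subsection{Correcting a small defect}

\begin{lm}\label{R}
Let a compact family of solutions on $W$ be given, and let $W'\Subset W$. To each
pair $u$ close enough to this family one can assign a solution $R(u)$ on $W'$
with the following properties.
\begin{enumerate}
\item $R$ is continuous. It takes smooth families to smooth families, and real
analytic families to real analytic ones.
\item $R(u)=u$ outside $\supp\nu(u)$.
\item Given $\varepsilon>0$, for $u$ close enough to the family the value
$R(u)(x)$ depends only on the restriction of $u$ to the $\varepsilon$-ball
about $x$.
\item If $u_s$ is a smooth family with $\nu(u_s)=O(s^2)$, then
$R(u_s)=u_s+O(s^2)$.
\end{enumerate}
\end{lm}

\begin{proof}
We apply Moser's argument to the imaginary part of the defect, and then to the
real part. The map
\begin{equation}\label{j}
j_f(x,y)=f(x)+i\,df_x(y),\qquad y\in\R^n,
\end{equation}
is a local diffeomorphism near $y=0$. Regard $\nu''=\im\nu(u)$ as a form in
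$(x,y)$ and put $\beta_\tau=\im j_f^*\lambda-\tau\nu''$ for $0\le\tau\le1$. The
forms $d\beta_\tau$ are real symplectic forms near $y=0$. Let $\theta_\tau$ be
the flow of the field $Y_\tau$ defined by $\iota_{Y_\tau}d\beta_\tau=\nu''$. Then
\[
\theta_1^*\beta_1=\beta_0+dh,\qquad
h=\int_0^1\theta_\tau^*\bigl(\beta_\tau(Y_\tau)\bigr)\,d\tau .
\]
The restriction of $\beta_1$ to $y=0$ is $d\im\varphi$. Therefore, with
$k(x)=\theta_1^{-1}(x,0)$, the pair
$(f_1,\varphi_1)=(j_f\circ k,\ \varphi-i\,h\circ k)$ has a real defect $\nu_1$.

Now put $\alpha_\tau=\lambda+\tau\nu_1$. Let $\psi_\tau$ be the flow of the real
field $Y'_\tau$ defined by $\iota_{Y'_\tau}d\alpha_\tau=-\nu_1$. As before,
$\psi_1^*\alpha_1=\lambda+dh'$ with
$h'=\int_0^1\psi_\tau^*(\alpha_\tau(Y'_\tau))\,d\tau$. Hence
\[
R(u)=(f_1\circ\psi_1,\ \varphi_1\circ\psi_1+h')
\]
is a solution.

We have used only differentiation, integration, algebraic operations and flows
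of real vector fields. This gives (1). The fields vanish outside the support of
the defect, tend to zero with the defect, and are $O(s^2)$ in the situation
of~(4). This gives the existence of the flows and properties (2)--(4).
\end{proof}

In particular, close solutions can be \emph{glued}. Let $u'$ be a solution which
is defined and close to $u$ near the transition region of a cutoff function
$\chi$, this region being relatively compact. Then $R(\chi u'+(1-\chi)u)$ is a
solution, equal to $u'$ in the interior of $\{\chi=1\}$ and to $u$ in the
interior of $\{\chi=0\}$.

\subsection{Solutions in positive codimension}

A \emph{formal solution} is a continuous triple $(f,\varphi,T)$, where $T$ has
values in the complex symplectic group. A solution defines one, with $T=df$.

\begin{lm}\label{gromov}
Let $K\subset\R^n$ be a compact polyhedron of positive codimension.
\begin{enumerate}
\item A formal solution near $K$ which is a solution near a subpolyhedron $K'$
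is homotopic, relative to a neighborhood of $K'$, to a solution near $K$. The
homotopy can be chosen to move $f$ arbitrarily little in the $C^0$ sense.
\item Two solutions near $K$ which are homotopic as formal solutions are joined
by a path of solutions near $K$.
\end{enumerate}
\end{lm}

\begin{proof}
We use Gromov's local $h$-principle (\cite[\S\S2.2.3, 3.4.2]{Gr}; see also
\cite[Chapters 13, 15, 16]{EM}). Suppose that compactly supported Hamiltonian
diffeomorphisms act on a bundle over a symplectic manifold and preserve a locally
integrable, microflexible differential relation. Then the parametric, relative,
$C^0$-dense $h$-principle holds near polyhedra of positive codimension.

Our relation consists of the $1$-jets satisfying $\nu=0$ and
$f^*\sigma_0=\omega_0$. A Hamiltonian diffeomorphism $h$, with
$h^*\lambda-\lambda=dS$ and $S$ compactly supported, acts by
$(f,\varphi)\mapsto(f\circ h,\varphi\circ h+S)$ and preserves it.

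Each jet in the relation is the jet of a unique solution with affine $f$. Each
germ of a solution at $x_0$ is deformed to this one, with fixed $1$-jet, by
\begin{equation}\label{scale}
f^\tau(x)=f(x_0)+\tau^{-1}\bigl(f(x_0+\tau(x-x_0))-f(x_0)\bigr),
\qquad 0\le\tau\le1,
\end{equation}
where $\varphi$ is recovered by integration. This proves local integrability,
also with parameters. Finally, gluing extends any compact family of local
deformations of solutions for a short time, and leaves constant deformations
constant. This is microflexibility.
\end{proof}

\subsection{Approximation by polynomial maps}

Call a map into $\C^n$ \emph{convex on a set} $K$ if it is injective on $K$ and
takes every compact subset of $K$ to a polynomially convex set.

\begin{lm}\label{convex}
Let $G$ be a totally real immersion of a neighborhood of a compact set
$K\subset\R^n$. Suppose that $G$ is injective on $K$ and that $G(K)$ is
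polynomially convex. Then all maps close enough to $G$ are convex on one fixed
neighborhood of $K$.
\end{lm}

\begin{proof}
For $G'$ close to $G$, the map $j_{G'}$ of~\eqref{j} is a diffeomorphism on a
fixed neighborhood of $K\times0$. The function $\rho=|y|^2\circ j_{G'}^{-1}$ is
strictly plurisubharmonic on a fixed neighborhood $O$ of $G(K)$. We can take $O$
to be an open polynomial polyhedron. Then the polynomial hull of a compact subset
of $O$ equals its plurisubharmonic hull in $O$ \cite[\S\S2.7, 4.3]{Hor}.

Let $E$ be a compact set close enough to $K$ for $G'(E)$ to lie in $O$. For
$z\in O\setminus G'(E)$ choose a bump function $\chi\ge0$ supported in
$O\setminus G'(E)$, with $\chi(z)>0$. For small $\varepsilon>0$ the function
$\rho+\varepsilon\chi$ is plurisubharmonic, vanishes on $G'(E)$ and is positive
at $z$. So $z$ is not in the hull.
\end{proof}

\begin{lm}\label{AL}
Let $u_s=(f_s,\varphi_s)$, $0\le s\le1$, be a path of solutions near a compact
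set $K$, starting at the standard solution. If each $f_s$ is convex on $K$, then
on some neighborhood of $K$ the map $f_1$ is a $C^\infty$ limit of polynomial
symplectomorphisms of $\C^n$.
\end{lm}

\begin{proof}
By Lemma~\ref{convex} we can replace $K$ by a compact neighborhood, on which the
hypothesis survives small perturbations of the path. Approximate $u_s(x)$ by
polynomials in $(s,x)$ which are standard at $s=0$, and apply $R$. This reduces
the lemma to a real analytic path.

Such a path extends to injective holomorphic maps $F_s$ on a complex
neighborhood of $K$, with $F_s^*\lambda-\lambda=d\varphi_s$. Its velocity is the
Hamiltonian field of the holomorphic function
\[
h_s=\bigl(\dot\varphi_s-\lambda(\dot F_s)\bigr)\circ F_s^{-1}.
\]
The set $F_s(K)$ has a basis of polynomially convex neighborhoods. By the
Oka--Weil theorem, $h_s$ is a uniform limit of polynomials on one of them.
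Subdividing $[0,1]$, we approximate $F_1$, uniformly on a fixed complex
neighborhood of $K$, by compositions of flows of polynomial Hamiltonians.

Every polynomial is a sum of terms $c\,\ell^k$ with $\ell$ linear. The flow of
such a term is the polynomial symplectomorphism
$z\mapsto z+sck\,\ell(z)^{k-1}X_\ell$. The Lie product formula approximates the
flow of a sum by compositions of these maps. Cauchy's estimates give the
convergence of derivatives.
\end{proof}

\begin{rem}
The last two paragraphs are the method of Anders\'en--Lempert~\cite{AL} and
Forstneri\v c--Rosay~\cite{FR}, in the symplectic form due to
Forstneri\v c~\cite{F}. Approximation on smooth totally real submanifolds is
treated in~\cite{FLO}, and stability of polynomial convexity in~\cite{LW}.
\end{rem}

\subsection{Interpolation in a thin collar}

The paths supplied by Lemma~\ref{gromov} need not consist of embeddings, so
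Lemma~\ref{AL} does not apply to them. We shall cut a path into many short local
moves and perform each move in its own thin slab. The moves have Hamiltonians
with values on the lines $(1\pm i)\R$. This makes the boundaries of the slabs
polynomially convex, however thin the collar is.

\begin{thm}\label{collar}
Let $\Sigma\subset\R^n$ be a smooth embedded $(n-1)$-sphere, with a collar
$\Sigma\times(-1,1)$ and normal coordinate $b$. Let $u_t$, $0\le t\le1$, be a
path of solutions near $\Sigma$. For every sufficiently small $\delta>0$ there
is a solution near $\Sigma\times[0,\delta]$ which equals $u_0$ near $b=0$ and
$u_1$ near $b=\delta$.
\end{thm}

\begin{proof}
Smoothing in $t$ and applying $R$, we may assume that $u_t=(f_t,\varphi_t)$ is
smooth in $t\in\R$ and constant for $t\le0$ and for $t\ge1$.

\emph{Step 1: the moves.} Apply Lemma~\ref{convex} to single points. By
compactness there is $r>0$ such that all maps close to one of the $f_t$ are
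convex on every ball of radius $r$ centered on $\Sigma$. Choose a finite
partition of unity $\rho_a$ on $\Sigma$, with $\rho_a$ supported in the interior
of a small closed disc $\Delta_a$. Take the discs and $\delta$ so small that each
$\Delta_a\times[0,\delta]$ lies inside one of these balls. Extend $\rho_a$ to the
collar independently of $b$.

By~\eqref{L}, $\dot u_t=L_{u_t}H_t$ for a complex function $H_t$. Write
$H_t=(1+i)w_t^++(1-i)w_t^-$ with real $w_t^\pm$. Number the pairs $(a,\pm)$ by
$j=1,\dots,J$, and put
\begin{equation}
H_{t,j}=(1\pm i)\rho_aw_t^\pm,\qquad
E_j=L_{u_t}H_{t,j}
+\frac{\rho_a}{2}\Bigl(\frac{u_{t+\eta}-u_t}{\eta}-\dot u_t\Bigr).
\end{equation}
The pairs $E_j$ are smooth in $(t,\eta)$, also at $\eta=0$, and
$\eta\sum E_j=u_{t+\eta}-u_t$. For small $\eta$ and $s$ define solutions
\begin{equation}
v_{j,s}=R\Bigl(u_t+\eta\sum_{k<j}E_k+sE_j\Bigr).
\end{equation}
They satisfy
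\begin{equation}\label{chain}
v_{1,0}=u_t,\qquad v_{j,\eta}=v_{j+1,0},\qquad v_{J,\eta}=u_{t+\eta}.
\end{equation}
By Lemma~\ref{R}(3), $v_{j,s}$ is independent of $s$ over a neighborhood of the
closure of $\Sigma\setminus\Delta_a$. By Lemma~\ref{R}(4), its derivative in $s$
at $s=\eta=0$ is $L_{u_t}H_{t,j}$.

\emph{Step 2: convexity.} Put $N=J/\delta$, and let $g_{j,s}$ be the first
component of $v_{j,s}$. For $b_0\in[0,\delta]$ and $c\in[0,1]$ consider, near
the level $b=b_0$, the map
\[
G_c(x)=g_{j,\,cN(b(x)-b_0)}(x).
\]
For $\eta=0$ it agrees with $f_t$ on this level, and its differential there is
\[
df_t\circ\bigl(1+cN\,X_{H_{t,j}}\otimes db\bigr).
\]
The second factor has determinant $1+cN\,db(X_{H_{t,j}})$. This number is not
zero, because $db(X_{H_{t,j}})\in(1\pm i)\R$. Thus Lemma~\ref{convex} applies to
$G_c$ at $\eta=0$ and to the set $\Delta_a\times\{b_0\}$. The parameters
$(t,b_0,c,j)$ range over a compact set. Hence for all sufficiently small
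$\eta>0$, and all values of these parameters, $G_c$ is convex on the slab
\[
\Pi=\Delta_a\times[b_0,\,b_0+\eta/N].
\]
Fix such an $\eta$ with $1/\eta$ an integer.

\emph{Step 3: filling a slab.} Define a solution $\psi_c$ near $\partial\Pi$ as
$v_{j,0}$ near the bottom and $v_{j,c\eta}$ near the top. Near the lateral side
these two solutions coincide, and we use their common value. On $\partial\Pi$
the first component of $\psi_c$ equals $G_c$, so it is convex there.

The solution $\psi_0=v_{j,0}$ is defined on a ball containing $\Pi$, and its
first component is convex on that ball. Formula~\eqref{scale} deforms it,
through solutions which are convex on $\partial\Pi$, to an affine one. The
complex affine symplectic group is connected, and compact subsets of $\R^n$ are
polynomially convex. So we can continue to the standard solution.

Lemma~\ref{AL} now gives polynomial symplectomorphisms $\Phi_k$ converging near
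$\partial\Pi$ to the first component of $\psi_1$. Each $\Phi_k$ is the first
component of a solution on all of $\R^n$. Since $\partial\Pi$ is connected, the
additive constants in the second components can be chosen so that these
solutions converge to $\psi_1$ near $\partial\Pi$. For large $k$ we glue inside
$\Pi$ and obtain a solution on $\Pi$ equal to $\psi_1$ near $\partial\Pi$.

Extend it by $v_{j,0}=v_{j,\eta}$ over the rest of $\Sigma$. The result passes
from $v_{j,0}$ to $v_{j,\eta}$ within the layer $b_0\le b\le b_0+\eta/N$.
By~\eqref{chain}, $J/\eta$ consecutive layers lead from $u_0$ to $u_1$. Their
total width is $J/N=\delta$.
\end{proof}

\subsection{Global canonical maps}

Let $\mathcal Z\to P$ be a flat bundle with fiber $(Z,\sigma)$, whose holonomy
acts by holomorphic symplectomorphisms. The form $\sigma$ defines a closed
$2$-form on $\mathcal Z$, which we denote by the same letter.

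\begin{thm}\label{h}
Suppose that there is a surjective holomorphic map $e\colon\C^n\to Z$ with
$e^*\sigma=\sigma_0$. Then $\mathcal Z$ has a section $f$ with
$f^*\sigma=\omega$ if and only if it has a smooth section $s$ such that
$[s^*\sigma]=[\omega]$ and the vertical tangent bundle along $s$ is
symplectically isomorphic to $TP\otimes\C$.
\end{thm}

\begin{proof}
Necessity is clear. Given $s$, we have $\sigma-\omega=d\Theta$ on a tubular
neighborhood $\mathcal T$ of its image. Call a pair $(f,\varphi)$ a solution if
$f$ is a section of $\mathcal T$ and $f^*\Theta=d\varphi$. Formal solutions are
defined as before, with $T$ a symplectic isomorphism onto the vertical bundle.
The hypothesis provides one on all of $P$.

Take a locally finite cover of $P$ by small Darboux balls $W$. Over each of them,
in a flat trivialization, $s$ takes values in $e(O)$, where $O\subset\C^n$ is a
ball on which $e$ is injective and $W\times e(O)\subset\mathcal T$. On
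$W\times O$ we have $\Theta=\lambda(z)-\lambda(x)+dS$. So the substitution
$\varphi\mapsto\varphi-S(x,f(x))$ identifies the present solutions with those
studied above.

Triangulate $P$ so that each simplex lies in one of the balls $W$. Apply
Lemma~\ref{gromov}(1) to the simplices of dimension less than $n$, in order of
increasing dimension and relative to their boundaries. Extend each homotopy of
formal solutions by a cutoff. Since the homotopies are $C^0$-small, the section
stays in the chosen charts. We obtain a formal solution on $P$ which is a
solution near the $(n-1)$-skeleton.

Let $D$ be an $n$-simplex, and work in its chart with the target $\C^n$. Choose a
smooth ball $D'$ inside $D$ so large that we have a solution near the closure of
$D\setminus D'$. Any two formal solutions on a ball are homotopic. By
Lemma~\ref{gromov}(2), our solution is joined to the standard one by a path of
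solutions near $\partial D'$. Theorem~\ref{collar} gives a solution on $D$ which
is standard on $D'$ and unchanged near $\partial D$. Its values may leave $O$,
but $e$ is defined on all of $\C^n$. Composing with $e$ extends the section over
$D$.
\end{proof}

\section{A universal quadratic bracket}\label{sec:U}

\subsection{Coprime polynomials}

Identify $\C^{2m}$ with the space of pairs of polynomials
\[
A(\zeta)=\zeta^m+a_1\zeta^{m-1}+\dots+a_m,\qquad
B(\zeta)=1+b_1\zeta+\dots+b_m\zeta^m .
\]
Let $U$ be the set of pairs without common roots. If $x_1,\dots,x_m$ are the
roots of $A$, then $U=\{F\ne0\}$, where $F=\prod B(x_i)$. Where the roots are
distinct and nonzero, $x_i$ and $v_i=B(x_i)$ are local coordinates. There we put
\begin{equation}\label{sigma}
\sigma=\sum_{i=1}^m d\log x_i\wedge d\log v_i .
\end{equation}
For $m=1$ this is the form of Example~\ref{sphere}.

The fiber $U_A$ of $U$ over $A$ is a connected abelian Lie group. It consists of
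the invertible elements of the algebra $\C[\zeta]/(\zeta A)$ that are equal to
$1$ at $\zeta=0$.

\begin{lm}\label{U}
The form $\sigma$ extends to a holomorphic symplectic form on $U$. Its Poisson
tensor is polynomial of degree at most two, with real coefficients. The bundle
$TU$ is symplectically trivial, and there is a surjective holomorphic map
$e\colon\C^{2m}\to U$ with $e^*\sigma=\sigma_0$.
\end{lm}

\begin{proof}
Write $B=\prod(1-y_j\zeta)$. Then
$\sigma=-\sum_{i,j}dx_i\wedge dy_j/(1-x_iy_j)$. So the coefficients of $A$
commute with each other, and so do those of $B$. Using $\{x_i,v_i\}=x_iv_i$,
Lagrange interpolation at $0,x_1,\dots,x_m$, and the partial fractions of $B/A$,
we find
\begin{align}
\{A(\zeta),B(w)\}
&=-w\,A(\zeta)A(w)\sum_i\frac{v_i}{A'(x_i)(\zeta-x_i)(w-x_i)}\notag\\
&=w\,\frac{B(\zeta)A(w)-B(w)A(\zeta)}{\zeta-w}.\label{bracket}
\end{align}
This defines a polynomial Poisson tensor $\pi$ of degree at most two.

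For $S=s_1+s_2\zeta+\dots+s_m\zeta^{m-1}$ put
\[
e(A,S)=\bigl(A,\ \exp(\zeta S)\bmod\zeta A\bigr).
\]
On each fiber this is the exponential map of $U_A$. Hence $e$ is a surjective
local biholomorphism. The functions $q_k=\frac1k\sum x_i^k$, $1\le k\le m$, are
global coordinates on the space of monic polynomials, and
\[
e^*\sigma=\sum_i dx_i\wedge d\bigl(S(x_i)\bigr)=\sum_k dq_k\wedge ds_k .
\]
So $e$ takes the standard Poisson tensor to $\pi$ on a dense set, and hence
everywhere. It follows that $\pi$ is nondegenerate on $U$, and its inverse
extends $\sigma$. Finally, the Hamiltonian fields of $a_1,\dots,a_m$ trivialize
a Lagrangian subbundle of $TU$, so $TU$ is symplectically trivial.
\end{proof}

\begin{rem}
The form~\eqref{sigma} is a multiplicative variant of the Atiyah--Hitchin form
on rational functions~\cite{AH}. Brackets of the type~\eqref{bracket} are
familiar from integrable lattices, see~\cite{FG}. For the topology of spaces of
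coprime polynomials see Segal~\cite{Seg}. The resolution used in the next proof
is a version of Vassiliev's method~\cite{Vas}.
\end{rem}

\subsection{Realization of rational classes}

\begin{lm}\label{coh}
The map $F$ identifies $\pi_1(U)$ with $\Z$. The classes of $1$, $\sigma^k$ and
$d\log F\wedge\sigma^{k-1}$, for $1\le k\le m$, form a basis of $H^*(U;\C)$.
\end{lm}

\begin{proof}
Over the polynomials $A$ with distinct nonzero roots, $U$ is a bundle with fiber
$(\C^*)^m$. The fundamental group of this open part maps onto $\pi_1(U)$. Loops
in the section $B=1$ contract in $U$, and the monodromy permutes the $m$
generating loops of the fiber transitively. So $\pi_1(U)$ is generated by one
such loop, along which $F$ winds once.

For $0\le k\le m$ consider the proper map with finite fibers
\begin{gather*}
p_k\colon(\C^*)^k\times\C^{2(m-k)}\to\C^{2m},\\
(c_1,\dots,c_k,A,B)\mapsto
\Bigl(A\prod(\zeta-c_i),\ B\prod(1-\zeta/c_i)\Bigr).
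\end{gather*}
Let $\mathcal F_k$ be the part of $p_{k*}\C$ on which permutations of the $c_i$
act by their sign. Its stalk at $(A,B)$ is the $k$-th exterior power of the space
of functions on the set of common roots. Exterior multiplication by the function
$1$ makes $\mathcal F_0\to\mathcal F_1\to\cdots$ a resolution of the constant
sheaf on $U$ extended by zero.

The space $H_c^*(\C^*)$ has one generator in degree $1$ and one in degree $2$.
For $k\ge1$ the alternating part of $H_c^*((\C^*)^k)$ therefore has one
generator in degree $k$ and one in degree $k+1$. These contribute to $H_c^*(U)$
in degrees $4m-2k$ and $4m-2k+1$. By Poincar\'e duality, $\dim H^j(U)\le1$ for
$j\le2m$, and $H^j(U)=0$ for $j>2m$. All the listed classes are nonzero, as one
sees by restricting them to a torus on which the $x_i$ run over circles of
different radii about $0$ and $|v_i|=1$.
\end{proof}

\begin{thm}\label{univ}
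Let $K$ be a finite complex of dimension at most $2m$, and let
$w\in H^2(K;\Q)$. There is a continuous map $s\colon K\to U$ with
$s^*[\sigma]=\kappa w$ for some nonzero $\kappa\in\C$.
\end{thm}

\begin{proof}
Raising to the $N$-th power in the groups $U_A$ gives a local biholomorphism
$[N]\colon U\to U$. It multiplies both $d\log F$ and $\sigma$ by $N$. Let $T$ be
the mapping telescope of the sequence $[2],[3],[4],\dots$, so that
$\pi_1(T)=\Q$. By Lemma~\ref{coh}, suitable multiples of these two classes on the
successive copies of $U$ define a map
\[
g\colon T\to Y=K(\Q,1)\times K(\Q,2).
\]
It is an isomorphism on $\pi_1$, and on rational homology in degrees at most
$2m$. It suffices to show that $g$ is $2m$-connected. Indeed, then
$(0,w)\colon K\to Y$ lifts up to homotopy to $T$, and by compactness to one of
the copies of $U$.

We compute homology along the submersion $U\to\C^m$, $(A,B)\mapsto A$. By
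Poincar\'e duality, its Leray spectral sequence with compact supports has the
form
\begin{equation}\label{leray}
H_c^{2m-i}(\C^m;\cH_j)\ \Longrightarrow\ H_{i+j}(U;\Z),
\end{equation}
where the stalk of $\cH_j$ at $A$ is $H_j(U_A;\Z)$. The same holds for the
universal cover $\widetilde U$. These sequences are covariant for local
biholomorphisms over $\C^m$. Passing to the direct limit, we get sequences for
$T$ and for its universal cover $\widetilde T$.

The group $U_A$ is homotopy equivalent to a torus. Its fundamental group
$\Lambda_A$ has one generator for each distinct nonzero root of $A$. Thus, for
$T$, the sheaf $\cH_0$ is the constant sheaf $\Z$ and the others are sheaves of
rational vector spaces. So the reduced integral homology of $T$ consists of
rational vector spaces, as does that of $Y$. Regarding $g$ as an inclusion, we
conclude that
\begin{equation}\label{rel}
H_k(Y,T;\Z)=0\qquad(k\le2m).
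\end{equation}

Next, $\widetilde U$ is obtained by choosing a value of $\log F$. Its fibers are
again abelian groups, the deck transformations are translations in them, and
$[N]$ lifts to multiplication by $N$. The map $F_*\colon\Lambda_A\to\Z$ sends
each generator to the multiplicity of its root. So for $A\ne\zeta^m$ the fiber
has a finite group of components. This group dies in the limit, and deck
transformations then act trivially on the homology of the fiber. For
$A=\zeta^m$ the components of the fiber are contractible.

Consequently, for $\widetilde T$, the group $\pi_1(T)$ acts trivially on $\cH_j$
when $j\ge1$. The sheaf $\cH_0$ is an extension of $\Z$ by a sheaf supported at
one point, so it contributes to~\eqref{leray} only in degrees $0$ and $2m$. Hence
$\pi_1(T)$ acts nilpotently on $H_k(\widetilde T;\Z)$ for $k<2m$.

Suppose that $(Y,T)$ is $(k-1)$-connected, where $2\le k\le2m$. By the Hurewicz
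theorem, $\pi_k(Y,T)=H_k(\widetilde Y,\widetilde T)$. This module is nilpotent,
since it lies in an exact sequence between $H_k(\widetilde Y)$, on which the
action is trivial, and $H_{k-1}(\widetilde T)$. Its coinvariants are $H_k(Y,T)$,
which is zero by~\eqref{rel}. A nilpotent module with zero coinvariants is zero.
By induction, $g$ is $2m$-connected.
\end{proof}

\section{The quantization theorems}

\begin{proof}[Proof of Theorem~\ref{A}]
By Theorem~\ref{univ} there is a map $s\colon P\to U$, which we may take to be
smooth, with $s^*[\sigma]=\kappa[\omega]$. Replace $\sigma$ by $\sigma/\kappa$
and rescale the source of $e$ accordingly. Both $TP\otimes\C$ and $s^*TU$ are
symplectically trivial. Lemma~\ref{U} and Theorem~\ref{h} give a canonical map
$P\to U$. The Poisson tensor of $U$ is quadratic, so Lemma~\ref{transfer} gives
a graded quantization.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
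If a quantization exists, then $p_1(P)=0$ by Theorem~\ref{nec}. The signature
vanishes by Hirzebruch's formula.

Conversely, the structure group of $TP\otimes\C$ reduces to the compact
symplectic group $\Sp(2)$. Its classifying space is $3$-connected, and the fourth
homotopy group of that space is $\Z$, detected by $c_2$. So the only obstruction
to a symplectic trivialization is
\[
c_2(TP\otimes\C)=-p_1(P)\in H^4(P;\Z)=\Z .
\]
If the signature is zero, this class vanishes and Theorem~\ref{A} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
A flat affine symplectic bundle with fiber $\C^n$ is given by its linear part $V$
and a class $c\in H^1(P;V)$. For any section $s$, the form $ds$ represents $c$,
and $s^*\sigma_0=\frac12\langle ds\wedge ds\rangle$. A complex Moyal atlas is the
same as such a bundle together with a section satisfying $f^*\sigma_0=\omega$.
So the criterion is Theorem~\ref{h} for $Z=\C^n$.

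The Moyal product of forms is invariant under affine symplectic maps. The local
products given by the proof of Lemma~\ref{transfer} therefore agree on overlaps.
For $k\ge1$ the $k$-th term of $\alpha*\beta$ is a multiple of
\[
\partial_{a_1}\bigl(\pi^{a_1b_1}\cdots\pi^{a_kb_k}\,
\partial_{a_2}\cdots\partial_{a_k}\alpha\wedge
\partial_{b_1}\cdots\partial_{b_k}\beta\bigr),
\]
because $\pi^{ab}\partial_a\partial_b=0$. Its component of top degree is
$d(\iota_X\omega^m)$ for a globally defined complex vector field $X$ with compact
support. Stokes' theorem gives the formula for the integral.
\end{proof}

\begin{ex}
Let $P=T^*M$. If $E=TM\otimes\C$ has a flat connection, Theorem~\ref{C} applies
with $V=E\oplus E^*$ and $c=0$. For a closed oriented four-manifold $M$, the
bundle $E$ is trivial when the signature is zero, while the first Pontryagin
class of the manifold $T^*M$ is $2p_1(M)$. So in this case forms on $T^*M$ can be
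quantized together with $d$ exactly when $M$ has signature zero.
\end{ex}

\section{Discussion}

Complex coefficients are essential. If the bracket of real forms were real, then
its degree-preserving part would make $P$ an affine manifold, by
Theorem~\ref{nec} and~\cite{Haw}. This is impossible for the sphere and for the
simply connected manifolds in Theorem~\ref{B}. We claim no compatibility of our
products with complex conjugation, and we claim a trace only in
Theorem~\ref{C}.

The rationality assumption in Theorem~\ref{B} cannot simply be dropped. The
computation in~\cite[Theorem 2.4]{Haw} is valid with complex coefficients. For a
simply connected $P$ it produces, from any quantization, a canonical map to a
domain $\{\Pf\pi\ne0\}\subset\C^n$ with $\pi$ quadratic. The second Betti numbers
of these domains are bounded in terms of $n$. Hence so is the rank of the group
of periods of $\omega$. But there are simply connected symplectic four-manifolds
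of signature zero with arbitrarily large $b_2$~\cite{Park}. A generic small
perturbation of their symplectic forms violates the bound.

In dimensions above four a gap remains. Theorem~\ref{nec} gives flatness of
$TP\otimes\C$ as a complex bundle, whereas Theorem~\ref{A} asks for its
triviality as a symplectic bundle. To close the gap by the present method, one
would need to understand the topology and the symmetries of all nondegenerate
quadratic Poisson domains, and to decide which of them satisfy the hypothesis of
Theorem~\ref{h}.

\begin{thebibliography}{99}

\bibitem{AL} E.~Anders\'en, L.~Lempert, On the group of holomorphic automorphisms
of $\C^n$, \emph{Invent. Math.} 110 (1992).

\bibitem{AH} M.~Atiyah, N.~Hitchin, \emph{The Geometry and Dynamics of Magnetic
Monopoles}, Princeton University Press, 1988.

\bibitem{BM} E.~Beggs, S.~Majid, Semiclassical differential structures,
\emph{Pacific J. Math.} 224 (2006).

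\bibitem{Ben} J.-P.~Benz\'ecri, Sur les vari\'et\'es localement affines et
localement projectives, \emph{Bull. Soc. Math. France} 88 (1960).

\bibitem{CF} A.~Cattaneo, G.~Felder, Relative formality theorem and quantisation
of coisotropic submanifolds, \emph{Adv. Math.} 208 (2007).

\bibitem{CH} C.-S.~Chu, P.-M.~Ho, Poisson algebra of differential forms,
\emph{Int. J. Mod. Phys. A} 12 (1997).

\bibitem{EM} Y.~Eliashberg, N.~Mishachev, \emph{Introduction to the
$h$-Principle}, AMS, 2002.

\bibitem{FG} L.~Faybusovich, M.~Gekhtman, Poisson brackets on rational functions
and multi-Hamiltonian structure for integrable lattices, \emph{Phys. Lett. A}
272 (2000).

\bibitem{F} F.~Forstneri\v c, Actions of $(\R,+)$ and $(\C,+)$ on complex
manifolds, \emph{Math. Z.} 223 (1996).

\bibitem{FLO} F.~Forstneri\v c, E.~L\o w, N.~\O vrelid, Solving the $d$- and
$\bar\partial$-equations in thin tubes and applications to mappings,
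\emph{Michigan Math. J.} 49 (2001).

\bibitem{FR} F.~Forstneri\v c, J.-P.~Rosay, Approximation of biholomorphic
mappings by automorphisms of $\C^n$, \emph{Invent. Math.} 112 (1993).

\bibitem{Gr} M.~Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem{Haw} E.~Hawkins, The structure of noncommutative deformations,
\emph{J. Differential Geom.} 77 (2007); arXiv:math/0504232.

\bibitem{Hor} L.~H\"ormander, \emph{An Introduction to Complex Analysis in
Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{K} M.~Kontsevich, Deformation quantization of Poisson manifolds,
\emph{Lett. Math. Phys.} 66 (2003).

\bibitem{LW} E.~L\o w, E.~F.~Wold, Polynomial convexity and totally real
manifolds, \emph{Complex Var. Elliptic Equ.} 54 (2009).

\bibitem{MZ} S.~McCurdy, B.~Zumino, Covariant star product for exterior
differential forms on symplectic manifolds, arXiv:0910.0459.

\bibitem{Park} J.~Park, The geography of spin symplectic $4$-manifolds,
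\emph{Math. Z.} 240 (2002).

\bibitem{Seg} G.~Segal, The topology of spaces of rational functions,
\emph{Acta Math.} 143 (1979).

\bibitem{Vas} V.~A.~Vassiliev, \emph{Complements of Discriminants of Smooth Maps:
Topology and Applications}, AMS, 1992.

\bibitem{V} Th.~Voronov, Quantization of forms on the cotangent bundle,
\emph{Comm. Math. Phys.} 205 (1999); arXiv:math/9809130.

\end{thebibliography}

\end{document}
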